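# A short proof of Jiang's non-realization theorem for unstable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Jiang proved that a suspended submodule of $\tilde H^*(B(\mathbb Z/2)^{\oplus d};\mathbb Z/2)$ with a sufficiently long gap is not the cohomology of a space or a spectrum. We give a short proof with the same constants. By Adams' theorem, the highest class supporting an operation below the gap is not a sixteenth power. By maximality, it is killed by all decomposable operations of small degree. A determinant shows that no polynomial has both properties. The argument also gives Jiang's extensions to finite nilpotent filtrations and to odd primes, under weaker hypotheses.

**Résumé.** Un déterminant et un argument de maximalité ramènent le théorème de non-réalisation de Jiang à celui d'Adams. La même méthode traite les filtrations nilpotentes finies et les nombres premiers impairs.

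## 1 Introduction

The mod $p$ cohomology of a space is a module over the Steenrod algebra $\mathcal A_p$, and many modules do not arise in this way. This note concerns an obstruction that depends on the degrees in which a module vanishes. We take $p=2$ until Section 6.

Elements are homogeneous, and $|x|$ is the degree of $x$. A module is *realizable* if it is the reduced cohomology of a space or the cohomology of a spectrum. Since spectra are allowed, realizability is unchanged by positive or negative suspension. Our only topological input is the following consequence of Adams' factorization of $Sq^{2^k}$ through secondary operations.

**Theorem 1** (Adams [1]). *Let $M$ be realizable and $k\ge4$. If $x\in M$ is killed by $Sq^{2^i}$ for every $i<k$, then $Sq^{2^k}x=\sum_{i<k}Sq^{2^i}y_i$ for some $y_i\in M$.*

Fix $d\ge1$, and put
$$H=H^*(B(\mathbb Z/2)^{\oplus d};\mathbb Z/2)=\mathbb F_2[x_1,\dots,x_d],\qquad w=(d-1)2^{d-2}.$$
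We write $H^{\oplus\alpha}$ for a finite direct sum of copies of $H$.

**Definition 1.** A *gap* of length $l$ in a module is an interval $(s,s+l]$ of degrees in which the module is zero. The interval need not be maximal.

**Definition 2.** Let $R\subset H^{\oplus\alpha}$ be an infinite submodule, nonzero exactly in degrees $n_1<n_2<\cdots$. A gap $(s,s+l]$ of $R$ is *dominant* if
$$s\ge n_1\qquad\text{and}\qquad l\ge n_{j+1}-n_j\quad\text{for }1\le j\le w+1.$$
The module $R$ is *of type $\mathcal T$* if it has a dominant gap of length $l\ge2^{d+4}$.

A nonzero submodule of the reduced cohomology $\tilde H$ is closed under squaring, hence infinite. For these submodules, type $\mathcal T$ is the condition of [3, Définition 7]. Our aim is to prove the main theorem of that paper.

**Theorem 2** (Jiang [3, Théorème 2]). *No iterated suspension, positive or negative, of a module of type $\mathcal T$ is realizable.*

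The result extends to modules assembled from finitely many such pieces.

**Definition 3.** A *layered module* is a module with a filtration by submodules $M=F_1\supset\cdots\supset F_{t+1}=0$ such that
$$F_i/F_{i+1}\cong\Sigma^{m_i}R_i,\qquad R_i\subset H^{\oplus\alpha},\qquad 0\le m_1<\cdots<m_t.$$
A gap $(s,s+l]$ of $M$ is *dominant* if $(s-m_i,s-m_i+l]$ is a dominant gap of $R_i$ for at least one infinite $R_i$.

**Condition 1.** None of the differences $m_j-m_i$ belongs to $\{1,2,4,8\}$.

**Theorem 3.** *Let $M$ be a layered module satisfying Condition 1. If $M$ has a dominant gap of length $l\ge(m_t+8)2^{d+1}$, then no iterated suspension of $M$ is realizable.*

This contains [3, Théorème 3], whose modules are layered by their nilpotent filtration. That theorem assumes $l\ge(m_t+1)2^{d+4}$. It also asks $l$ to bound the first $1+(d+\lceil\log_2t\rceil-1)2^{d-2}$ degree differences of every infinite layer.

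**Corollary 1** ([3, Corollaire 1]). *In an infinite realizable layered module satisfying Condition 1, the gaps $(s,s+l]$ with $s\ge0$ have bounded length.*

Kuhn [4] had earlier applied Adams' theorem to the realization of finitely generated unstable modules. Schwartz [9] and Kuhn [5] obtained other gap theorems, for spaces, by passing to loop spaces. The only previous proof of Theorem 2 known to us is Jiang's, and three of our ingredients come from it:

- the use of Milnor operations to detect powers (Corollaires 3 and 4 of [3]);
- the choice of a highest class supporting an operation (Lemmes 7 and 8);
- a count of degrees by divisibility (the end of Section 4).

The determinant we use is Moore's [8]. Its application to Milnor derivations is classical; see Adams and Wilkerson [2] and Wilkerson [11]. Here it replaces Jiang's combinatorics of exchanges, chains and classes of monomials.

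The new step is to play Lemma 1(b) against Lemma 3(a) below. All Milnor operations except $Q_0$ are decomposable, so in the relevant range they kill the highest class automatically. This removes the congruence analysis in Lemmes 5, 6 and 9 of [3], and one of the two descents in the proof of Theorem 2. The auxiliary operations $Q_t^s$ are not needed either. No result of [3] is assumed.

Section 2 treats the Milnor operations, and Section 3 counts degrees. Theorem 2 follows in Section 4 and Theorem 3 in Section 5. Section 6 deals with odd primes.

## 2 The operations $Q_r$

The Milnor operations [7] are given by $Q_0=Sq^1$ and $Q_r=[Sq^{2^r},Q_{r-1}]$. Thus $Q_r$ has degree $2^{r+1}-1$, and is a sum of products in which each of $Sq^1,Sq^2,Sq^4,\dots,Sq^{2^r}$ occurs once. It is a derivation sending $x_i$ to $x_i^{2^{r+1}}$, so on $H$
$$Q_r=\sum_{i=1}^d x_i^{2^{r+1}}\frac{\partial}{\partial x_i}.\tag{1}$$

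Powers in $H^{\oplus\alpha}$ are taken componentwise. For a nonzero $f\in H^{\oplus\alpha}$ of positive degree, write $f=g^q$, where $q=q(f)$ is a power of $2$ and $g$ is not a square. Then $q$ divides $|f|$. For any $h\in H^{\oplus\alpha}$, the Cartan formula gives
$$Sq^{qa}(h^q)=(Sq^ah)^q,\qquad Sq^b(h^q)=0\quad\text{if }q\nmid b.\tag{2}$$

**Lemma 1.** *Let $f\in H^{\oplus\alpha}$ be nonzero of positive degree, and let $q=q(f)$. Then:*

(a) *$Sq^af\ne0$ for some $a$ with $0<a\le2^{d-1}q$;*

(b) *$Sq^aSq^bf\ne0$ for some $a,b>0$ with $a+b<2^{d+1}q$.*

*Proof.* Write $f=g^q$. As $g$ is not a square, one of its components has a nonzero partial derivative. For any $d$ distinct values of $r$, the matrix $(x_i^{2^{r+1}})_{r,i}$ has nonzero determinant, because the $d!$ terms of its expansion are distinct monomials. By (1), $Q_rg\ne0$ for one of these values. Hence one of the products making up $Q_r$ is nonzero on $g$.

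For (a), use the values $0,\dots,d-1$ and keep the rightmost factor of that product. For (b), use the values $1,\dots,d$ and keep the two rightmost factors. In both cases (2) carries the conclusion from $g$ to $f$. ∎

## 3 A counting argument

**Definition 4.** An element $x$ of a module is *$N$-inert* if $Sq^ax=0$ whenever $0<a\le N-|x|$. In particular, all elements of degree at least $N$ are $N$-inert.

**Lemma 2.** *If $R\subset H^{\oplus\alpha}$ has a dominant gap $(s,s+l]$ with $l\ge2^d$, then some element of $R$ is not $(s+l)$-inert.*

*Proof.* Put $N=s+l$, choose $k$ with $2^k\le l<2^{k+1}$, and suppose that every element is $N$-inert. For $h\ge k$ we then have
$$N-n_j\ge2^h\quad\Longrightarrow\quad 2^{h-d+2}\mid n_j.\tag{3}$$
This is clear if $n_j=0$. Otherwise take $f\ne0$ in $R$ of degree $n_j$. Lemma 1(a) gives $2^{d-1}q(f)>N-n_j\ge2^h$, and $q(f)$ is a power of $2$ dividing $n_j$.

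A step of size at most $l$ cannot cross the gap, so dominance gives $n_{w+2}\le s$. Since $0<n_2-n_1<2^{k+1}$, the degrees $n_1$ and $n_2$ are not both multiples of $2^{k+1}$. By (3) with $h=k+d-1$, this forces $N-n_2<2^{k+d-1}$. Therefore the $w+1$ integers
$$N-n_2,\ \dots,\ N-n_{w+2}$$
lie in $[2^k,2^{k+d-1})$.

This range is the union of the $d-1$ intervals $[2^h,2^{h+1})$ with $k\le h\le k+d-2$. By (3), those of our integers lying in $[2^h,2^{h+1})$ are congruent modulo $2^{h-d+2}$, so there are at most $2^{d-2}$ of them. Hence $w+1\le(d-1)2^{d-2}=w$, a contradiction. ∎

## 4 Proof of Theorem 2

**Lemma 3.** *Let $M$ be realizable, and let $x$ have maximal degree among the elements that are not $N$-inert. Then:*

(a) *$Sq^aSq^bx=0$ for all $a,b>0$ with $a+b\le N-|x|$;*

(b) *$Sq^ex\ne0$ for some $e\in\{1,2,4,8\}$ with $e\le N-|x|$.*

*Proof.* By maximality $Sq^bx$ is $N$-inert, which gives (a).

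Let $e$ be the least positive integer with $Sq^ex\ne0$. Then $e\le N-|x|$, and $e$ is a power of $2$ because the $Sq^{2^i}$ generate $\mathcal A_2$. If $e\ge16$, Theorem 1 gives $Sq^ex=\sum_{2^i<e}Sq^{2^i}y_i$. Each $y_i$ has degree greater than $|x|$, so it is $N$-inert. The sum has degree at most $N$ and therefore vanishes, a contradiction. ∎

**Proof of Theorem 2.** It suffices to treat an unsuspended module $R$ of type $\mathcal T$. Suppose that $R$ is realizable. Let $(s,s+l]$ be a dominant gap with $l\ge2^{d+4}$, and put $N=s+l$.

By Lemma 2, some element is not $N$-inert. Choose such an $x$ of maximal degree. Then $0<|x|<N$, so $|x|\le s$ because of the gap. Lemma 3(b) and (2) give $q(x)\le8$. Now Lemma 1(b) provides $a,b>0$ with
$$Sq^aSq^bx\ne0,\qquad a+b<2^{d+4}\le l\le N-|x|.$$
This contradicts Lemma 3(a). ∎

## 5 Proof of Theorem 3

Suppose that $M$ is realizable. Let $(s,s+l]$ be the given gap and $N=s+l$. By Lemma 2, some layer $\Sigma^{m_i}R_i$ contains an element that is not $N$-inert. Any lift of it to $F_i$ has the same property. So we may take $x$ and $e$ as in Lemma 3. Put $y=Sq^ex$.

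The nonzero elements $x$ and $y$ have degree at most $N$, hence at most $s$. Both are killed by every $Sq^aSq^b$ with $a,b>0$ and $a+b\le l$. For $x$ this is Lemma 3(a), and $y$ is $N$-inert by maximality.

Let $z$ be $x$ or $y$. Choose $i$ with $z\in F_i\setminus F_{i+1}$, and put $m(z)=m_i$. The class of $z$ in $F_i/F_{i+1}$ is the suspension of a nonzero $f\in R_i$ of degree $|z|-m(z)$. If this degree is positive, Lemma 1(b) gives $2^{d+1}q(f)>l$, so $q(f)>m_t+8$. Whether or not it is positive, we obtain
$$|z|\equiv m(z)\pmod{q_0},$$
where $q_0$ is the least power of $2$ exceeding $m_t+8$.

Since $|y|-|x|=e$, the integer $m(y)-m(x)-e$ is a multiple of $q_0$. Its absolute value is at most $m_t+8$, so it is zero. This contradicts Condition 1. ∎

**Proof of Corollary 1.** Fix an infinite $R_i$, with lowest degree $n_1$. Since $M$ is nonzero in degree $m_i+n_1$, a gap with $s\ge0$ and $l\ge m_i+n_1$ has $s\ge m_i+n_1$. The remaining hypotheses of Theorem 3 are lower bounds on $l$ that do not depend on $s$. ∎

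## 6 The case of an odd prime

Let $p$ be odd. We now put
$$H=H^*(B(\mathbb Z/p)^{\oplus d};\mathbb Z/p)=\Lambda(v_1,\dots,v_d)\otimes S,\qquad S=\mathbb F_p[u_1,\dots,u_d],$$
with $|v_i|=1$ and $u_i=\beta v_i$. Layered modules and dominant gaps are defined as before, using the integer
$$w=\bigl(d(p-1)^2-1\bigr)p^{d-2}.$$
By a *generator* we mean $\beta$ or one of the $P^{p^i}$. An element $x$ is *$N$-inert* if it is killed by all generators of degree at most $N-|x|$.

**Theorem 4** (Liulevicius [6], Shimada–Yamanoshita [10]). *Let $M$ be realizable and $k\ge1$. If $x\in M$ is killed by $\beta$ and by $P^{p^i}$ for every $i<k$, then $P^{p^k}x\in\beta M+\sum_{i<k}P^{p^i}M$.*

**Lemma 4.** *Let $f\in H^{\oplus\alpha}$ be nonzero of positive degree, and killed by all products of two generators of total degree less than $2p^d$. Then there is a power $q$ of $p$ such that $2q$ divides $|f|$ and:*

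(a) *some generator of degree at most $2(p-1)p^{d-1}q$ is nonzero on $f$;*

(b) *some product of two generators of total degree less than $2p^{d+1}q$ is nonzero on $f$.*

*Proof.* We use both families of Milnor primitives [7]:
$$Q_0=\beta,\quad Q_r=[P^{p^{r-1}},Q_{r-1}],\qquad D_0=P^1,\quad D_r=[P^{p^r},D_{r-1}].$$
The operation $Q_r$ has degree $2p^r-1$ and acts on $H$ as $\sum_iu_i^{p^r}\partial/\partial v_i$. By hypothesis, $Q_1,\dots,Q_d$ kill $f$. Since $\det(u_i^{p^r})_{1\le r,i\le d}\ne0$ and $H$ is free over $S$, all the $\partial f/\partial v_i$ vanish. Thus $f\in S^{\oplus\alpha}$.

Write $f=g^q$, with $q$ a power of $p$ and $g\in S^{\oplus\alpha}$ not a $p$-th power. Then $2q$ divides $|f|$. The operation $D_r$ has degree $2(p^{r+1}-1)$ and acts on $S$ as $\sum_iu_i^{p^{r+1}}\partial/\partial u_i$. By the determinant argument, one of $D_0,\dots,D_{d-1}$ is nonzero on $g$, and so is one of $D_1,\dots,D_d$. As in Lemma 1, keep one or two rightmost factors and apply $P^{qa}(h^q)=(P^ah)^q$. ∎

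**Remark.** The $Q_r$ alone do not suffice. For $d=1$ they all kill $u_1^2$, which is not in the image of the operator $P_0$ of [3]. So Lemme 10 of [3] fails as stated. The next theorem nevertheless implies [3, Théorème 6], which assumes $l\ge2(m_t+1)(p-1)p^{d+2}$ and bounds at least $w+1$ degree differences in every infinite layer.

**Theorem 5.** *Let $M$ be a layered module in which no difference $m_j-m_i$ equals $1$ or $2(p-1)$. If $M$ has a dominant gap $(s,s+l]$ with $l\ge(m_t+2p)p^{d+1}$, then no iterated suspension of $M$ is realizable.*

*Proof.* Suppose that $M$ is realizable, and put $N=s+l$. We first show that every element is $N$-inert.

Otherwise, choose a counterexample $x$ of maximal degree. Let $\theta$ be the generator of least degree $e$ with $y=\theta x\ne0$. The proof of Lemma 3, with Theorem 4 in place of Theorem 1, gives $e\in\{1,2(p-1)\}$. As in Section 5, $x$ and $y$ have degree at most $s$ and are killed by all products of two generators of total degree at most $l$.

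For $z\in\{x,y\}$, define $m(z)$ and $f$ as in Section 5. If $|f|>0$, Lemma 4(b) gives $2q>m_t+2p$. Hence $|z|\equiv m(z)$ modulo the least number of the form $2p^a$ exceeding $m_t+2p$. This forces $m(y)-m(x)=e$, which is excluded. So every element is $N$-inert.

Now pass to a layer $R_i$ for which the gap is dominant, subtracting $m_i$ from $s$ and $N$. All its elements are $N$-inert. Let $n_1<n_2<\cdots$ be its degrees, and choose $k$ with $2p^k\le l<2p^{k+1}$. For $n_j\le s$ and $h\ge k$, Lemma 4(a) gives
$$2p^{k-d+1}\mid n_j,\qquad\text{and}\qquad N-n_j\ge2(p-1)p^h\ \Longrightarrow\ 2p^{h-d+2}\mid n_j.$$
As in Lemma 2, $n_{w+2}\le s$, and $n_1,n_2$ are not both multiples of $2p^{k+1}$. So the $w+1$ integers $N-n_2,\dots,N-n_{w+2}$ lie in $[2p^k,\,2(p-1)p^{k+d-1})$.

At most $(p-2)p^{d-1}$ of them lie in $[2p^k,\,2(p-1)p^k)$. At most $(p-1)^2p^{d-2}$ lie in each interval $[2(p-1)p^h,\,2(p-1)p^{h+1})$ with $k\le h\le k+d-2$. Therefore
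$$w+1\le(p-2)p^{d-1}+(d-1)(p-1)^2p^{d-2}=w,$$
a contradiction. ∎

## Bibliography

[1] J. F. Adams, *On the non-existence of elements of Hopf invariant one*, Ann. of Math. 72 (1960), 20–104.

[2] J. F. Adams, C. W. Wilkerson, *Finite H-spaces and algebras over the Steenrod algebra*, Ann. of Math. 111 (1980), 95–143.

[3] D. Jiang, *Sur la réalisation des modules instables*, Algebr. Geom. Topol. 4 (2004), 151–175; arXiv:math/0212054.

[4] N. J. Kuhn, *On topologically realizing modules over the Steenrod algebra*, Ann. of Math. 141 (1995), 321–347.

[5] N. J. Kuhn, *Topological nonrealization results via the Goodwillie tower approach to iterated loopspace homology*, arXiv:0806.3281.

[6] A. Liulevicius, *The factorization of cyclic reduced powers by secondary cohomology operations*, Mem. Amer. Math. Soc. 42 (1962).

[7] J. Milnor, *The Steenrod algebra and its dual*, Ann. of Math. 67 (1958), 150–171.

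[8] E. H. Moore, *A two-fold generalization of Fermat's theorem*, Bull. Amer. Math. Soc. 2 (1896), 189–199.

[9] L. Schwartz, *À propos de la conjecture de non-réalisation due à N. Kuhn*, Invent. Math. 134 (1998), 211–227.

[10] N. Shimada, T. Yamanoshita, *On triviality of the mod p Hopf invariant*, Japan. J. Math. 31 (1961), 1–25.

[11] C. Wilkerson, *A primer on the Dickson invariants*, Contemp. Math. 19 (1983), 421–434.
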